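\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mytheorem}{Theorem}
\newtheorem{mycorollary}{Corollary}
\newtheorem*{fullversion}{Theorem 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{strategy}{Strategy}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eu}{\mathrm{e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Loc}{Loc}
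\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Combinatorial classes over the integers]
{Combinatorial classes on $\M_{g,n}$ are tautological over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ribbon graphs with prescribed odd valencies define classes in the integral
cohomology of the mapping class group. The Witten--Kontsevich conjecture,
proved by Igusa and by Mondello, identifies these classes modulo torsion.
We determine them exactly. For every genus and every choice of valencies,
they are explicit integral combinations of algebraic classes which play the
role of divided powers of the $\kappa$ classes. After inverting $2$, we also
express them in terms of the strata of quadratic differentials.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{History}
Let $\M_{g,P}$ be the moduli stack of Riemann surfaces of genus $g$ marked
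by a nonempty finite set $P$. Strebel's differentials decompose its
Teichm\"uller space into cells indexed by ribbon graphs. Given a finitely
supported sequence $m=(m_1,m_2,\dots)$, consider the graphs that have $m_i$
vertices of valency $2i+3$ and are otherwise trivalent. Their cells can be
oriented so as to form a cycle \cite{Ko,Pe}. This cycle is invariant under
the mapping class group $\Gamma_{g,P}$, so it is dual to a class
\[
W_m\in H^*(\M_{g,P};\Z)=H^*(\Gamma_{g,P};\Z).
\]
We also name these classes by their exceptional valencies, as in $W_7$ or
$W_{5,5}$.

Witten and Kontsevich \cite{Ko} conjectured that $W_m$ is a polynomial $f_m$
in the $\kappa$ classes. Penner \cite{Pe} treated $W_5$ (see also \cite{BK}),
and Arbarello and Cornalba \cite{AC} made the conjecture precise. It was
proved by Igusa \cite{I1,I2} and by Mondello \cite{Mo}. Recursions for $f_m$
are given in \cite{Mo} and \cite{IK}.

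These theorems have rational coefficients. Mondello integrates differential
forms, and notes that his results hold modulo torsion. Igusa defines $W_m$ by
an integral cocycle, but compares it with rational cocycles for the $\kappa$
classes. The loss is substantial. For $g\geq2$, every polynomial in the
$\kappa$ classes of cohomological degree at least $2g$ vanishes rationally
\cite{Io}. In that range the rational theorem only says that $W_m$ has finite
order, although $W_m$ can be nonzero (Example \ref{ex:torsion}). Moreover
$f_m$ has denominators in general, so that an integral statement needs
further classes. Questions of this kind for other relations among
tautological classes are studied in \cite{GMT,AK,Ma}.

In this paper we formulate and prove the Witten--Kontsevich conjecture over
$\Z$.

\subsection{Contents of the paper}
A \emph{multi-index} is a finitely supported sequence $k=(k_1,k_2,\dots)$ in
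$\N=\{0,1,\dots\}$. We put
\[
|k|=\sum jk_j,\qquad \ell(k)=\sum k_j,\qquad k!=\prod k_j!,\qquad
x^k=\prod x_j^{k_j}.
\]
Let $\Cc$ be the universal curve and $\omega$ its relative canonical bundle,
twisted by the marked points. Let $\pi_k$ be the projection to the moduli
stack of the fiber product $\Cc^{(k)}=\prod_j\Sym^{k_j}\Cc$ of relative
symmetric powers. This space carries universal divisors $D_j$ of degree
$k_j$, and we set $D=\sum D_j$. For a line bundle $L$ on $\Cc$ we write
$L|_D$ for the vector bundle with fiber $H^0(D,L)$, and $\eu$ denotes the top
Chern class. Define integral classes of degree $2|k|$ by
\begin{equation}\label{eq:K}
K_k=\pi_{k*}\Big(\eu\big((\omega^{-1}|_D)^\vee\big)
\prod_j\eu(\omega|_{D_j})^j\Big),
\qquad\text{and put}\qquad K(x)=\sum_kx^kK_k .
\end{equation}
We shall see that $k!K_k$ is Faber's polynomial $\prod\kappa_j^{k_j}+\cdots$.
For instance $2K_{(2,0,\dots)}=\kappa_1^2+\kappa_2$.

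\begin{mytheorem}[simplified version]\label{th:main}
For all $g$ and $P\neq\emptyset$ with $2g-2+|P|>0$, the equality
\[
\sum_m t^m\,W_m=K(x(t))
\]
holds in $H^*(\M_{g,P};\Z)[[t]]$, where
\begin{equation}\label{eq:x}
x_j(t)=\sum_{|m|=j}(-1)^{\ell(m)-1}
\frac{(2j+\ell(m)+1)!}{(j+1)!\;m!}\,t^m\ \in\ \Z[t].
\end{equation}
In particular every $W_m$ is the class of an integral algebraic cycle.
\end{mytheorem}

The full version, in Section \ref{sec:many}, allows marked vertices of any
odd valency, including valency one. The rational content of the theorem is
derived from Mondello's recursion. What is new is the equality over $\Z$.
It tells us when the conjecture is true as literally stated.

\begin{mycorollary}\label{co:main}
\begin{enumerate}
\item If an integral linear combination of the polynomials $f_m$ has integer
coefficients, then it computes the same combination of the classes $W_m$ in
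$H^*(\M_{g,P};\Z)$.
\item Suppose that, for each $v\geq5$, there are fewer than $v$ vertices of
valency $v$. Then $f_m$ has integer coefficients, so $W_m=f_m(\kappa)$ over
$\Z$.
\item Let $p\geq5$ be prime and $g$ large. The class of graphs with $p$
vertices of valency $p$ is not an integral polynomial in the $\kappa$ and
$\psi$ classes.
\end{enumerate}
\end{mycorollary}

Thus $W_{2r+3}=2^{r+1}(2r+1)!!\,\kappa_r$ and
$W_{5,5}=72\kappa_1^2-348\kappa_2$, with no torsion correction.

The same method compares the combinatorial classes with algebraic strata. Set
\[
S_k=\pi_{k*}\,\eu\big(\omega^2|_{\widetilde D}\big),
\qquad \widetilde D=\sum(j+1)D_j .
\]
This is the Porteous class of the locus of quadratic differentials with
double poles at $P$ and $k_j$ zeros of order $j+1$. Let $w(z)$ be the power
series defined by
\begin{equation}\label{eq:w}
z=w+\sum_{i\geq1}t_iw^{2i+1},
\end{equation}
and let $C_n=\frac{(2n)!}{n!(n+1)!}$ be the Catalan numbers.

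\begin{mytheorem}\label{th:strata}
Define $\lambda(z)=z+\cdots$ and $\tau_j\in\Z[\frac12][t]$ by
\[
\lambda^2=\sum_{j\geq0}C_{j+1}\big([z^{2j+2}]w^2\big)z^{j+2},
\qquad z=\lambda+\sum_{j\geq1}\tau_j\lambda^{j+1}.
\]
Then $\sum_mt^mW_m=\sum_k\tau^kS_k$ in $H^*(\M_{g,P};\Z[\frac12])[[t]]$.
The class $W_{2r+3}$ is $C_{r+1}$ times the class of one zero of order $r+1$
already over $\Z$. For large $g$, the class $W_{5,5}$ is not an integral
combination of the $S_k$.
\end{mytheorem}

We do not try to control the torsion of $H^*(\Gamma_{g,P};\Z)$. Both sides of
Theorem \ref{th:main} depend only on the vertices of the ribbon graph, and
both are multiplicative in the set of vertices. So they come from a spectrum
$X$, which is built from the homotopy quotients of associahedra by rotations.
The difference between the two sides is governed by the finite groups
$H_{2r-1}(X)$.

The rotation groups provide $2^r(2r+1)!!$ potential elements of
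$H_{2r-1}(X)$. This number is exactly the coefficient of $2\kappa_r$ in
$W_{2r+3}$, and the coincidence forces $H_{2r-1}(X)=0$. In this way the
value of the constant in the rational theorem rules out torsion.

The use of such a spectrum is inspired by the classifying spaces for
multisingularities of Kazarian \cite{Ka} and Sz\H ucs \cite{Sz}. The idea of
treating multiplicative classes as maps of spectra goes back to Segal
\cite{Se2}. All our statements concern smooth curves; we make no claim about
boundary terms.

\subsection{Plan of the paper}
Section \ref{sec:description} describes the dual cells of ribbon graphs.
Section \ref{sec:taut} studies the classes $K_k$. Section \ref{sec:comb}
introduces the combinatorial classes and puts the rational theorem in the
form we need. Section \ref{sec:local} constructs $X$ and lifts both sides of
Theorem \ref{th:main} to it. The homology of $X$ is computed in Section
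\ref{sec:one}. Theorem \ref{th:main} and its corollary are proved in Section
\ref{sec:many}, and Theorem \ref{th:strata} in Section \ref{sec:strata}.

\section{Combinatorial description}\label{sec:description}

\subsection{Ribbon graphs}
Fix disjoint finite sets $P\neq\emptyset$ and $Q$. Put $N=P\cup Q$ and assume
$2g-2+|N|>0$. Let $\T$, $\Gamma$ and $\M=\M_{g,N}$ be the Teichm\"uller
space, the mapping class group and the moduli stack. Cohomology is integral
unless otherwise stated, so $H^*(\M)=H^*_\Gamma(\T;\Z)$.

Our ribbon graphs are connected, of genus $g$, and have holes labelled by
$P$. The elements of $Q$ mark distinct vertices, and unmarked vertices have
valency at least three. Given lengths $l_e>0$ for the edges, glue a
half-infinite Euclidean strip to each side of each edge. This gives an
$N$-pointed Riemann surface with a quadratic differential $\varphi$.

By the theorem of Strebel and Harer--Mumford--Thurston (see \cite{St,Ha} and
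\cite[\S2]{Mo}), the space of metric ribbon graphs embedded in a reference
surface up to isotopy is equivariantly homeomorphic to $\T\times\R_+^P$.
The second factor records the perimeters, and the glued surfaces form the
universal family. The theorem remains true if some perimeters are allowed to
vanish, in which case the corresponding holes become marked vertices.

\subsection{Corollas}
A \emph{corolla} $v$ is a finite cyclically ordered set of half-edges. It is
either unmarked, with $|v|\geq3$, or marked by an element of $Q$, with
$|v|\geq1$. We set
\[
(\dim v,\ d(v))=
\begin{cases}
(|v|-3,\ |v|-2)&\text{if $v$ is unmarked,}\\
(|v|-1,\ |v|)&\text{if $v$ is marked.}
\end{cases}
\]
As a section of $\omega^2$, the differential $\varphi$ vanishes to order
$d(v)$ at each vertex $v$, and nowhere else.

\begin{definition}
The objects of the category $\F$ are the finite families of corollas. (The
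same mark may occur several times.) A morphism $c'\to c$ consists of a pairing
of some half-edges of $c'$, which produces a forest with at most one marked
vertex in each tree, and of an isomorphism with $c$ of the family obtained by
contracting the edges of the forest. Disjoint union makes $\F$ a symmetric
monoidal category.
\end{definition}

The category of objects over $c$ is equivalent to the finite poset $\Pi(c)$
of planar forests that contract to $c$. Let $A(c)$ be its geometric
realization. Then $A$ is a functor on $\F$ and
$A(c\sqcup c')=A(c)\times A(c')$.

For a corolla $v$, the elements of $\Pi(v)$ are dual to the dissections of a
$|v|$-gon if $v$ is unmarked, and to the centrally symmetric dissections of a
$2|v|$-gon if $v$ is marked. So $A(v)$ is the barycentric subdivision of a
polytope of dimension $\dim v$: the associahedron \cite{Le} or the
cyclohedron \cite{Si}. The faces of $A(c)$ are the $A(c')$ with
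$c'\in\Pi(c)$.

\begin{lemma}\label{le:rotation}
The rotation by one step, which generates $\Aut(v)=\Z/|v|$, multiplies the
orientation of $A(v)$ by $(-1)^{\dim v}$.
\end{lemma}
\begin{proof}
Let $n=\dim v>0$. A diagonal of a polygon crosses its image under this
rotation, so no proper face is invariant. A self-map of
$\partial A(v)\cong S^{n-1}$ without fixed points has degree $(-1)^n$.
\end{proof}

Let $\Sp$ be the realization of the poset of embedded ribbon graphs, ordered
by contraction. Send each graph to the metric with all lengths $1$ and extend
linearly. This embeds $\Sp$ in $\T\times\R_+^P$ as the usual spine, which is
an equivariant deformation retract. If $c_G$ is the family of vertices of a
graph $G$, the cell of $\Sp$ dual to the cell of $G$ is $A(c_G)$; compare
\cite[\S\S1--2]{I2}. The functor $G\mapsto c_G$ gives a map
\begin{equation}\label{eq:restriction}
B\Gamma\simeq\Sp_{h\Gamma}\longrightarrow B\F .
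\end{equation}
Pulling back along it will be called \emph{restricting to $\M$}.

\subsection{Surfaces attached to corollas}\label{ss:surfaces}
A point $\alpha\in A(c)$ is a forest whose edges have lengths in $(0,1]$.
Give its unpaired half-edges length $\frac12$ and glue strips as before. Then
delete the vertical lines through the free ends of the unpaired half-edges
and through the midpoints of the edges of length $1$. We get an open Riemann
surface $U_\alpha$ that contains all the vertices.

If $c=c_G$, the union of the $U_\alpha$ is an open subset of the universal
curve over $A(c_G)$. Every corolla occurs in some ribbon graph. Hence, for
every $c$, the $U_\alpha$ form a continuous family of Riemann surfaces over
$A(c)$. The family is additive under disjoint unions. It is also functorial
in $c$, because the edges paired by a morphism $c'\to c$ have length $1$ on
the face $A(c')$, so they are cut there. On $U_\alpha$ we again write
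$\omega$ for the canonical bundle twisted by the marked vertices.

\section{Tautological classes}\label{sec:taut}
Let $\psi_n$ be the first Chern class of the cotangent line at $n\in N$, and
let $\kappa_r$ be the push-forward of $c_1(\omega)^{r+1}$ from $\Cc$ to $\M$,
as in \cite{AC}. We use the following theorem of Miller, Morita and Looijenga
\cite{Mi,Mor,Lo}, and refer to it as \emph{stable independence}: in any given
degree, the classes $\kappa_1,\kappa_2,\dots$ and $\psi_n$ satisfy no
polynomial relation in $H^*(\M;\Q)$ once $g$ is large.

Define $K_k$ by \eqref{eq:K}, with $\omega$ twisted by $N$. Put
$E=(\omega^{-1}|_D)^\vee$, and let $\Delta\subset\Cc^{(k)}$ be the locus
where $D$ is not reduced.

\begin{lemma}\label{le:disc}
The bundle $E$ has a continuous section with no zeros on $\Delta$. Hence
$\eu(E)\beta=0$ for every class $\beta$ that restricts to zero on the
complement of $\Delta$.
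\end{lemma}
\begin{proof}
Local sections of $\omega^{-1}$ are vector fields that vanish on $N$. If $x$
has multiplicity $d$ in $D$, put $n_x=d(d-1)$ for $x\notin N$ and $n_x=d^2$
for $x\in N$. Call an element $\theta$ of the fiber of $E$ at $D$
\emph{normalized} if
\[
\theta(\xi)=\sum_{x\in D}n_x\,\xi'(x)
\]
for every vector field $\xi$, defined near $D$, that vanishes at each point
of $D$. This is an affine condition, and it does not depend on coordinates.
Over $\Delta$, normalized elements are nonzero.

Normalized sections exist locally. Cover $D$ by disjoint coordinate discs
that meet $N$ at most in their centers. In each disc let $f$ be the monic
polynomial defining $D$, and let $\epsilon$ be $1$ if the center lies in $N$
and $0$ otherwise. Sum over the discs the expression
\[
\sum_x\Res_x\ \xi(z)\Big(\frac{f''}{f}+\epsilon\frac{f'}{zf}\Big)dz .
\]
The result depends only on $\xi|_D$ and varies continuously with $D$.
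Expanding at the zeros of $f$ shows that it is normalized at all nearby
divisors. An invariant partition of unity gives a global normalized section.

Thus $\eu(E)$ vanishes on a neighborhood of $\Delta$. If $\beta$ vanishes off
$\Delta$, the two classes vanish on two open sets that cover the space, so
their product is zero.
\end{proof}

Let $\ell=\ell(k)$, and let $j_1,\dots,j_\ell$ be a list in which each $j$
occurs $k_j$ times. Faber's polynomial \cite[(1.13)]{AC} is
\[
\kappa_{[k]}=\sum_{\sigma\in\mathfrak S_\ell}\
\prod_{O\text{ orbit of }\sigma}\kappa_{\sum_{i\in O}j_i}.
\]
It equals $\prod\kappa_j^{k_j}$ plus monomials with fewer factors. So the
$\kappa_{[k]}$ form a basis of the polynomial ring
$\Z[\kappa_1,\kappa_2,\dots]$.

\begin{lemma}\label{le:K}
In $H^*(\M)$ we have $k!K_k=\kappa_{[k]}$ and
$2^{\ell}K_k=\pi_{k*}(\eu(F_k)\,\eu(V_k))$, where
\[
F_k=\bigoplus_j\omega^2|_{D_j},\qquad
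V_k=E\oplus\bigoplus_j(\omega|_{D_j})^{\oplus(j-1)} .
\]
These bundles have ranks $\ell$ and $|k|$.
\end{lemma}
\begin{proof}
Pull back along the map $\Cc^\ell\to\Cc^{(k)}$, which has degree $k!$. Let
$L_i$ be $c_1(\omega)$ at the $i$-th point and let $\Delta_{hi}$ be the
diagonals. Filtering $\omega^{-1}|_D$ one point at a time gives
$\eu(E)=\prod_i(L_i+\sum_{h<i}\Delta_{hi})$. The section of Lemma
\ref{le:disc} pulls back to $\Cc^\ell$, so we may replace
$\prod\eu(\omega|_{D_j})^j$ by $\prod L_i^{j_i}$, which agrees with it off
the diagonals. Integration over the last point turns
$(L_\ell+\sum_h\Delta_{h\ell})L_\ell^{j_\ell}$ into
$\kappa_{j_\ell}+\sum_{h<\ell}L_h^{j_\ell}$. These terms correspond to making
$\ell$ a fixed point of $\sigma$, or inserting it after $h$ in a cycle. The
first identity follows by induction.

Off $\Delta$, squaring is a fiberwise proper map
$\omega|_{D_j}\to\omega^2|_{D_j}$ of degree $2^{k_j}$. It multiplies Thom
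classes by $2^{k_j}$, so $\eu(\omega^2|_{D_j})=2^{k_j}\eu(\omega|_{D_j})$
there. Lemma \ref{le:disc} gives the second identity.
\end{proof}

\section{Combinatorial classes}\label{sec:comb}
Let $m$ be a multi-index and $a\colon Q\to\N$. Consider the graphs in which
$q$ marks a vertex of valency $2a(q)+1$, exactly $m_i$ unmarked vertices have
valency $2i+3$ for $i\geq1$, and the remaining vertices are trivalent.
Following \cite{Ko} and \cite[\S4]{Mo}, orient their cells, at fixed
perimeters, by the top power of
\[
\Omega=\sum_{p\in P}\ \sum_{i<j}dl_i\wedge dl_j ,
\]
where $l_1,l_2,\dots$ are the lengths of the consecutive sides of the hole
$p$. On maximal cells this rule gives the orientation of $\T$. In general it
gives a $\Gamma$-invariant locally finite cycle. The intersection numbers of
this cycle with the dual cells form an invariant cellular cocycle on $\Sp$,
whose class is
\[
W_{m,a}\in H^{2|m|+2\sum a(q)}(\M).
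\]
We put $W_a(t)=\sum_mt^mW_{m,a}$. The first lemma says that the signs in the
cocycle are determined one vertex at a time.

\begin{lemma}\label{le:orient}
The polytopes $A(v)$ with $|v|$ odd can be oriented, compatibly with
isomorphisms and independently of $g$ and $P$, in such a way that for every
graph $G$ with odd valencies the product $A(c_G)$ meets the cell of $G$
positively.
\end{lemma}
\begin{proof}
Consider a maximal cell, so that marked vertices are univalent and the others
are trivalent. For a half-edge $h$, let $h^+$ and $h^-$ be the edges that
follow and precede it at its vertex. The vector field
$\Xi_e=\sum_{h\in e}(\partial_{h^+}-\partial_{h^-})$ preserves the
perimeters. We claim that $\iota_{\Xi_e}\Omega=\pm4\,dl_e$ with a universal
sign (compare \cite[Appendix C]{Ko}).

Indeed, treat the lengths of all sides as independent. To the corner between
sides $i$ and $i+1$ of a hole attach the vector $\partial_{i+1}-\partial_i$.
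Its contraction with $\Omega$ is $-dl_i-dl_{i+1}$. For each $h\in e$, add
these vectors over the corners adjacent to $h$, and subtract the opposite
corner if the vertex is trivalent. The total is $\pm\Xi_e$, and each $h$
contributes $-2\,dl_e$ to the contraction. This proves the claim. Up to a
universal constant, the Poisson bracket $\{l_e,l_{e'}\}$ is therefore
$dl_{e'}(\Xi_e)$.

For each type of odd corolla $v$, fix a maximal expansion whose $\dim v$ new
edges form a path. (If $v$ is marked, the path starts at the marked vertex.)
Expanding all vertices of $G$ gives a maximal cell, in which the cell of $G$
is the face where the new lengths vanish. The matrix of brackets of the new
lengths has one diagonal block for each $v$, depending only on $v$. The block
is skew and tridiagonal of even size, with nonzero entries next to the
diagonal. Hence it is invertible.

It follows that $\Omega$ is nondegenerate on the face, and that the normal
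space is a direct sum of symplectic spaces $\R^{\dim v}$ which depend only on
$v$. The unit cube of $\R^{\dim v}$ is a top-dimensional piece of $A(v)$, and
we use it to orient $A(v)$. This orientation is invariant under $\Aut(v)$,
which has odd order.
\end{proof}

The next lemma will let us handle univalent vertices. A superscript indicates
the set of holes.

\begin{lemma}\label{le:hole}
Let $q\in Q$ and $a\colon Q\setminus\{q\}\to\N$. Write $(a,j)$ for the
extension of $a$ with value $j$ at $q$, and put $t_0=1$. Then
\[
W^{P\cup\{q\}}_{a}(t)=\sum_{j\geq0}(2j+1)\,t_j\,W^P_{(a,j)}(t).
\]
\end{lemma}
\begin{proof}
Take the closure of the cycle on the left in
$\T\times\R_+^P\times\R_{\geq0}$. Its dual class restricts, on the boundary
of this manifold, to the dual of its boundary cycle. A cell has a facet in
the boundary exactly when the hole $q$ is bounded by a single loop, based at
an unmarked vertex. If this vertex has valency $2j+3$, deleting the loop
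leaves a vertex of valency $2j+1$ marked by $q$. Conversely, the loop can be
inserted in any of the $2j+1$ corners of such a vertex. At fixed perimeters
the length of the loop is constant, so $\Omega$ has the same expression on
the cell and on its facet. Hence all the signs are positive.
\end{proof}

Put $\gamma_n=(2n)!/n!=2^n(2n-1)!!$. Here is the rational theorem, as stated
in the first corollary of \cite[\S8]{Mo}. We only need it for large $g$.

\begin{theorem}[Mondello]\label{th:mondello}
Let $I$ be a finite set and let $\rho\colon I\sqcup Q\to\N$ be positive on
$I$. Let $k_j$ be the number of $i\in I$ with $\rho(i)=j$. For large $g$ we
have, in $H^*(\M;\Q)$,
\[
\prod_{i\in I\sqcup Q}\gamma_{\rho(i)+1}\cdot\kappa_{[k]}
\prod_{q\in Q}\psi_q^{\rho(q)+1}
=\sum_M m(M)!\prod_{\mu\in M}
\frac{(2\rho_\mu+2|\mu|-1)!!}{(2\rho_\mu+1)!!}\;W_{m(M),a(M)} .
\]
Here $M$ runs over the partitions of $I\sqcup Q$ with at most one element of
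$Q$ in each block, and $\rho_\mu=\sum_{i\in\mu}\rho(i)$. The number $m_i(M)$
counts the blocks $\mu\subset I$ with $\rho_\mu=i$, and
$a(M)(q)=\rho_\mu+1$ for the block $\mu$ containing $q$.
\end{theorem}

Recall the series $w\in\Z[t][[z]]$ of \eqref{eq:w}. By Lagrange inversion,
\eqref{eq:x} is equivalent to
\begin{equation}\label{eq:x2}
x_j(t)=-\tfrac12\gamma_{j+1}\,[z^{2j+2}]w^2
=-2^j(2j+1)!!\,[z^{2j+2}]w^2 .
\end{equation}
For $n\in\N$ define a series with integer coefficients by
\begin{equation}\label{eq:phi}
\begin{split}
\phi_n(\psi)&=\sum_{j\geq n}\gamma_j\psi^j\,[z^{2j}]\,w^{2n}w'\\
&=\sum_m(-1)^{\ell(m)}\frac{(2n+2|m|+\ell(m))!}{(n+|m|)!\;m!}\,
t^m\psi^{n+|m|}.
\end{split}
\end{equation}

\begin{proposition}\label{pr:rational}
In any given degree, for large $g$ and with rational coefficients,
\[
W_a(t)=K(x(t))\prod_{q\in Q}\phi_{a(q)}(\psi_q).
\]
\end{proposition}
\begin{proof}
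Let $\Phi$ be the $\Q[[t]]$-multilinear map that sends
$\bigotimes_qw^{2a(q)}dw$ to $W_a(t)$, extended to power series degree by
degree. We claim that
\begin{equation}\label{eq:Phi}
\Phi\Big(\bigotimes_qz^{2a(q)}dz\Big)
=K(x(t))\prod_q\gamma_{a(q)}\psi_q^{a(q)} .
\end{equation}
The proposition then follows by expanding $w^{2n}dw$ in the forms $z^{2j}dz$.

Suppose first that $a\geq1$, and put $\rho(q)=a(q)-1$. Define
$u=\sum_{j\geq1}u_jz^{2j}$ by $w=z\sqrt{1-2u}$, so that
$x_j=\gamma_{j+1}u_j$. Multiply the identity of Theorem \ref{th:mondello} for
$I=\{1,\dots,\ell\}$ by $\frac1{\ell!}\prod_{i\in I}u_{\rho(i)}$, and sum over
$\ell$ and $\rho|_I$. By Lemma \ref{le:K}, its left side becomes the right
side of \eqref{eq:Phi}.

Its right side is summed by the exponential formula. A block contained in $I$
with $\rho_\mu=r$ has total weight
\[
\sum_{n\geq1}\frac{(2r+2n-1)!!}{(2r+1)!!\,n!}[z^{2r}]u^n
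=\frac{[z^{2r}](1-2u)^{-r-1/2}}{2r+1}
=\frac1{2r+1}\Res\frac{dz}{w^{2r+1}}=t_r .
\]
The factor $m(M)!$ cancels the symmetry factor of these blocks. A block that
contains $q$ and has $\rho_\mu+1=j$ has total weight
\[
[z^{2j-2a(q)}](1-2u)^{-j-1/2}=\Res\frac{z^{2a(q)}dz}{w^{2j+1}},
\]
which is the coefficient of $w^{2j}dw$ in $z^{2a(q)}dz$. This proves
\eqref{eq:Phi} for $a\geq1$.

Finally $dz=\sum_j(2j+1)t_jw^{2j}dw$. By Lemma \ref{le:hole}, inserting $dz$
at $q$ amounts to moving $q$ from $Q$ to $P$. This changes neither $\M$ nor
$K$, and reduces the general case to the case $a\geq1$.
\end{proof}

\section{Local classes}\label{sec:local}
The classifying space $B\F$ is an $E_\infty$-space. Let $X$ be the associated
connective spectrum \cite{Se1}. It depends on $Q$, but not on $g$ or $P$.
Through \eqref{eq:restriction} and the group completion
$B\F\to\Omega^\infty X$, cohomology classes of $X$ restrict to $\M$.

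Let $R=\bigoplus_{r\geq0}R_{2r}$ be a torsion-free commutative graded ring.
As a chain complex with zero differential it defines an $E_\infty$-ring. Let
$sl_1R$ be the connected cover of its spectrum of units \cite{Se2,ABGHR}.
Thus $\pi_n\,sl_1R=R_n$ for $n>0$. For a space $B$, the group
$[B,\Omega^\infty sl_1R]$ is $1+\prod_{r\geq1}H^{2r}(B;R_{2r})$ under the cup
product.

\begin{definition}
A \emph{local class} with values in $R$ is an element of
$\Loc(R)=[X,sl_1R]$. It restricts to an element of
$1+\prod_{r\geq1}H^{2r}(\M;R_{2r})$ for all $g$ and $P$.
\end{definition}

\begin{lemma}\label{le:zigzag}
Consider lax symmetric monoidal functors from $\F$ to complexes of
torsion-free abelian groups. Suppose that a zigzag of monoidal
transformations leads from the constant functor $\Z$ to the constant functor
$R$, that its backward arrows are quasi-isomorphisms, and that it sends $1$
to $1$ on $H_0$ for every object. Then it defines a local class. The
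underlying cohomology class on $B\F$ is the induced map
$C_*(B\F)=\operatorname{hocolim}_\F\Z\to R$.
\end{lemma}
\begin{proof}
Tensor products of torsion-free complexes are derived tensor products. So the
zigzag gives a monoidal transformation $\Z\to R$ of functors to the derived
$\infty$-category of $\Z$. By adjunction we get a monoidal transformation
between the constant functors to spaces with values $*$ and
$\Omega^\infty R$, the latter with its multiplicative structure.

Lax symmetric monoidal functors are commutative algebras for Day convolution
\cite{Gl}, and the colimit is a symmetric monoidal left adjoint to the
constant diagram functor. We obtain a map of $E_\infty$-spaces
$B\F\to\Omega^\infty R$. It lands in the component of $1$, which is
$\Omega^\infty sl_1R$, so it comes from a map $X\to sl_1R$.
\end{proof}

Give the variables $t_j,b_j,s_{q,j},y_{q,j}$ degree $2j$, for $j\geq1$ and
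$q\in Q$. Put $t_0=s_{q,0}=y_{q,0}=1$.

\begin{proposition}\label{pr:W}
There is a local class $\mathbf W\in\Loc(\Z[t,s])$ whose restriction to every
$\M$ is $\sum_aW_a(t)\prod_qs_{q,a(q)}$.
\end{proposition}
\begin{proof}
The cellular chains of the polytope $A(c)$ form a symmetric monoidal functor,
and the augmentation to $\Z$ is a quasi-isomorphism. Give an unmarked corolla
of valency $2i+3$ the value $t_i$, a corolla of valency $2j+1$ marked by $q$
the value $s_{q,j}$, and a corolla of even valency the value $0$. Send a face
$A(c')$ to the product of the values of its corollas, using the orientations
of Lemma \ref{le:orient}. This map to $\Z[t,s]$ is natural and monoidal, and
it preserves degrees.

To see that it is a chain map, it suffices to check that it kills
$\partial A(v)$ for every corolla $v$. If $\dim v$ is even, this holds by
parity. If $\dim v$ is odd, rotation preserves the map and changes the sign
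of $\partial A(v)$, by Lemma \ref{le:rotation}. So Lemma \ref{le:zigzag}
applies. On $\Sp$ our map is the cocycle that defines the classes $W_{m,a}$,
by Lemma \ref{le:orient}.
\end{proof}

\begin{proposition}\label{pr:T}
There is a local class $\mathbf T\in\Loc(\Z[b,y])$ whose restriction to every
$\M$ is
\begin{equation}\label{eq:T}
K(2b)\prod_{q\in Q}\Big(\sum_{n\geq0}y_{q,n}\psi_q^n\Big).
\end{equation}
\end{proposition}

\begin{strategy}
The Strebel differential gives a section of the bundle $F_k$ of Lemma
\ref{le:K}. This section localizes $2^{\ell(k)}K_k$ at divisors supported on
the vertices of the graph. Integration along the fibers is thereby replaced
by a weighted sum over a finite set, which is strictly multiplicative.
\end{strategy}

\begin{proof}
A \emph{decoration} $\delta$ of an object $c$ assigns a multi-index $k(v)$ to
each corolla and a number $n(v)\in\N$ to each marked corolla. Its weight and
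its monomial are
\[
\wt(\delta)=\prod_v\prod_j\binom{d(v)}{k_j(v)},\qquad
\prod_vb^{k(v)}\prod_{q}\ \prod_{v\text{ marked by }q}y_{q,n(v)} .
\]
We only admit decorations of nonzero weight. A morphism $c'\to c$ pushes
decorations forward, by adding the $k(v)$ over each tree and keeping the
$n(v)$. This preserves the monomial. Since $d$ is additive over trees,
Vandermonde's identity gives
\begin{equation}\label{eq:vander}
\wt(\delta)=\sum_{\delta'\mapsto\delta}\wt(\delta').
\end{equation}

For a monomial $\mm$, let $Z_\mm(c)$ be the realization of the poset of pairs
$(c',\delta)$, where $c'\in\Pi(c)$ and $\delta$ is a decoration of $c'$ with
monomial $\mm$. A simplex $c_0\to\dots\to c_p$ of $A(c)$ has one lift to
$Z_\mm(c)$ for each such decoration of $c_0$. Summing the lifts with their
weights defines a map of simplicial chains
\[
\tr\colon C^\Delta_*(A(c))\longrightarrow C^\Delta_*(Z_\mm(c)).
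\]
It commutes with all face maps, by \eqref{eq:vander}.

A point of $Z_\mm(c)$ over $\alpha\in A(c)$ determines divisors
$D_j=\sum_vk_j(v)\,v$ on the surface $U_\alpha$ of \S\ref{ss:surfaces}, and
these vary continuously. So $Z_\mm(c)$ carries the complex vector bundle
\[
V_\mm=(\omega^{-1}|_D)^\vee\oplus\bigoplus_j(\omega|_{D_j})^{\oplus(j-1)}
\oplus\bigoplus_{v\text{ marked}}(T^*_vU_\alpha)^{\oplus n(v)},
\]
whose real rank is $\deg\mm$. All these objects are functorial in $c$.
Moreover
\[
Z_\mm(c\sqcup c')=\coprod_{\mm'\mm''=\mm}Z_{\mm'}(c)\times Z_{\mm''}(c'),
\]
and under this identification weights multiply and bundles add.

Let $B_\mm(c)$ be the singular chain complex of $V_\mm$ relative to the
complement of its zero section. Let $B'_\mm(c)$ be the subcomplex that
consists of the cycles of degree $\deg\mm$ and all chains of higher degree.
By the Thom isomorphism, the inclusion is a quasi-isomorphism. Evaluation of
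the Thom class is a chain map $B'_\mm(c)\to\Z\cdot\mm$. We obtain a zigzag
\[
\Z\xleftarrow{\sim}C^\Delta_*(A(c))\xrightarrow{\tr}
\prod_\mm C^\Delta_*(Z_\mm(c))\to\prod_\mm B_\mm(c)
\xleftarrow{\sim}\prod_\mm B'_\mm(c)\to\Z[b,y],
\]
in which the third arrow is induced by the zero section. The shuffle product
is strictly associative and graded commutative, so each term is a lax
symmetric monoidal functor. Each arrow is monoidal, the last one because Thom
classes of complex bundles are multiplicative. Lemma \ref{le:zigzag} gives
the class $\mathbf T$.

It remains to restrict $\mathbf T$ to $\M$. Each mark occurs once in $c_G$,
so only the monomials $\mm=b^k\prod_qy_{q,n(q)}$ contribute. The spaces
$Z_\mm(c_G)$ glue to a space with a finite map $p\colon Z\to\Sp$, and the
zigzag glues equivariantly. So the coefficient of $\mm$ is
$\tr^*(\eu(V_k))\prod_q\psi_q^{n(q)}$.

Pull $\pi_k$ back to $\Sp$. The restrictions of $\varphi$ to the $D_j$ form a
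section of $F_k$ whose zero locus is $Z$. The rank $\ell$ of $F_k$ is the
dimension of the fibers of $\pi_k$. The product with the localized Euler
class, followed by integration along the fibers, is a morphism
\[
p_*\Z\longrightarrow R\pi_{k*}\Z[2\ell]\longrightarrow\Z
\]
in the derived category of $\Gamma$-equivariant sheaves on $\Sp$. On
cohomology it sends $\beta|_Z$ to $\pi_{k*}(\eu(F_k)\beta)$.

The source and the target are sheaves, so this morphism is determined by its
stalks. On a stalk it is the sum over the zeros of the section, weighted by
their local indices. The index at a decoration $\delta$ is $\wt(\delta)$, as
one sees by locally splitting the zeros of $\varphi$ into simple ones. Both
sheaves are constant on open simplices. Their cohomology is thus computed by
simplicial cochains, on which the morphism is $\tr^*$. By Lemma \ref{le:K},
\[
\tr^*(\eu(V_k))=\pi_{k*}(\eu(F_k)\eu(V_k))=2^\ell K_k .\qedhere
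\]
\end{proof}

\section{Classes with one nontrivalent vertex}\label{sec:one}
Let $r\geq1$. If $R=\Z[\epsilon]/(\epsilon^2)$ with $\deg\epsilon=2r$, then
$\Loc(R)=H^{2r}(X)$. Send one variable of degree $2r$ to $\epsilon$ and all
the other variables to zero. Doing this in $\mathbf W$ with $t_r$ or
$s_{q,r}$, and in $\mathbf T$ with $b_r$ or $y_{q,r}$, gives classes
\[
\widehat W_r,\quad\widehat W_{q,r},\quad\hat\kappa_r,\quad\hat\psi_{q,r}
\quad\in H^{2r}(X).
\]
The first two restrict to the combinatorial classes with a single exceptional
vertex. The last two restrict to $2\kappa_r$ and $\psi_q^r$.

\begin{proposition}\label{pr:X}
For every $r\geq1$ we have $H_{2r-1}(X)=0$, and the classes $\hat\kappa_r$
and $\hat\psi_{q,r}$, $q\in Q$, define an isomorphism
$H_{2r}(X)\to\Z^{1+|Q|}$.
\end{proposition}

\begin{strategy}
We filter $X$ by the dimension of the corollas. In the resulting spectral
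sequence, the terms of odd total degree are finite and of known order. The
amount that is killed by differentials is measured by the divisibility of the
classes $\widehat W$. The rational theorem gives enough divisibility to kill
everything.
\end{strategy}

Let $\F_n\subset\F$ be the full subcategory of families whose corollas all
have dimension at most $n$, and let $X_n$ be its spectrum. Then $X_{-1}=0$
and $X$ is the colimit of the $X_n$. If $\dim v=n$, the functor
$\Pi(v)\to\F$ maps $(A(v),\partial A(v))$ to $(B\F_n,B\F_{n-1})$.

\begin{lemma}\label{le:filtration}
These maps induce an equivalence
\[
\bigvee_{\dim v=n}\Sigma^\infty\big(A(v)/\partial A(v)\big)_{h\Aut(v)}
\simeq X_n/X_{n-1},
\]
where $v$ runs over the $1+|Q|$ isomorphism classes of corollas of dimension
$n$.
\end{lemma}
\begin{proof}
Let $\mathcal N^n_p$ be the symmetric monoidal groupoid of chains
$c_0\to\dots\to c_p$ in $\F_n$. The $E_\infty$-space $B\F_n$ is the
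realization of $p\mapsto B\mathcal N^n_p$. Passing to spectra is a left
adjoint, so it commutes with realization.

A chain decomposes uniquely according to the corollas of $c_p$. Hence
$\mathcal N^n_p$ is the free symmetric monoidal groupoid on the groupoid
$\mathcal I^n_p$ of chains in which $c_p$ is a single corolla. By the
Barratt--Priddy--Quillen--Segal theorem \cite[\S3]{Se1}, its spectrum is
$\Sigma^\infty_+B\mathcal I^n_p$.

Now $\mathcal I^{n-1}_p$ is a union of components of $\mathcal I^n_p$. The
remaining components form, for each $v$ of dimension $n$, the action groupoid
of $\Aut(v)$ on the set of $p$-simplices of $A(v)$ that end at $v$. These are
exactly the simplices not contained in $\partial A(v)$. So the map in the
statement is an equivalence in each simplicial degree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:X}]
By Lemmas \ref{le:rotation} and \ref{le:filtration}, there is a spectral
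sequence
\[
E^1_{n,i}=\bigoplus_{\dim v=n}H_i\big(\Z/|v|;\Z^{(n)}\big)
\ \Longrightarrow\ H_{n+i}(X),
\]
where a generator of $\Z/|v|$ acts on $\Z^{(n)}=\Z$ by $(-1)^n$. The nonzero
summands are the following.
\begin{itemize}
\item For $n$ even: $\Z$ if $i=0$, and $\Z/|v|$ if $i$ is odd.
\item For $n$ odd: $\Z/2$ if $i$ is even.
\end{itemize}
In total degree $2r$ there is only $E^1_{2r,0}=\Z^{1+|Q|}$. In total degree
$2r-1$ all terms are finite. Those of the unmarked corollas have total order
\[
2^r\cdot3\cdot5\cdots(2r+1)=\tfrac12\gamma_{r+1}.
\]
Those of the corollas marked by $q$ have total order
$2^r\cdot1\cdot3\cdots(2r-1)=\gamma_r$.

Differentials from odd to even total degree vanish, because they map finite
groups to torsion-free groups. Therefore $H_{2r}(X)$ is a subgroup of
$E^1_{2r,0}$, and
\begin{equation}\label{eq:count}
|H_{2r-1}(X)|\cdot\big[E^1_{2r,0}:H_{2r}(X)\big]
=\tfrac12\gamma_{r+1}\,\gamma_r^{|Q|}.
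\end{equation}

The coordinates of the inclusion $H_{2r}(X)\subset\Z^{1+|Q|}$ are
$\widehat W_r$ and the $\widehat W_{q,r}$. Indeed, the chain map that defines
one of these classes coincides with the augmentation on $\F_{2r-1}$. So on
$X_{2r}$ the class comes from $X_{2r}/X_{2r-1}$, and its value on
$(A(v),\partial A(v))$ is the value of the chain map on the cell $A(v)$.
This value is $1$ for the corresponding corolla and $0$ for the others.

By \eqref{eq:count}, $H^{2r}(X;\Q)$ has dimension $1+|Q|$. For large $g$ the
restrictions of $\hat\kappa_r$ and the $\hat\psi_{q,r}$ to $\M$ are linearly
independent. Hence the restriction map on $H^{2r}(X;\Q)$ is injective. The
linear terms of Proposition \ref{pr:rational} now give, in $H^{2r}(X;\Q)$,
\begin{equation}\label{eq:linear}
\widehat W_r=\tfrac12\gamma_{r+1}
\Big(\hat\kappa_r-\sum_q\hat\psi_{q,r}\Big),\qquad
\widehat W_{q,r}=\gamma_r\,\hat\psi_{q,r}.
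\end{equation}
The classes $\hat\kappa_r$ and $\hat\psi_{q,r}$ are integral, so
\[
H_{2r}(X)\subset\tfrac12\gamma_{r+1}\Z\oplus(\gamma_r\Z)^{Q}.
\]
The index of the lattice on the right is already the right side of
\eqref{eq:count}. Hence the inclusion is an equality and $H_{2r-1}(X)=0$.
The second assertion follows from this equality and \eqref{eq:linear}.
\end{proof}

In particular $H^{2r}(X)$ is torsion-free, and \eqref{eq:linear} holds over
$\Z$. This settles the case of one exceptional vertex.

\section{Classes with many nontrivalent vertices}\label{sec:many}
We first show that every local class is tautological.

\begin{proposition}\label{pr:all}
For every $\Theta\in\Loc(R)$ there is a homomorphism of graded rings
$\chi\colon\Z[b,y]\to R$ such that $\Theta$ and $\chi_*\mathbf T$ have the
same restriction to $\M$, for all $g$ and $P$.
\end{proposition}
\begin{proof}
Let $R^{(r)}$ be the quotient of $R$ by its part of degree greater than $2r$.
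The fiber of $sl_1R^{(r)}\to sl_1R^{(r-1)}$ has the single homotopy group
$R_{2r}$, in degree $2r$. So there is an exact sequence
\[
H^{2r}(X;R_{2r})\longrightarrow\Loc(R^{(r)})\longrightarrow\Loc(R^{(r-1)}),
\]
and the image of a class $\eta$ restricts to $1+\eta|_\M$.

We construct $\chi$ by induction on $r$. Suppose that
$\Theta=\chi_*\mathbf T$ in $\Loc(R^{(r-1)})$, which is automatic for $r=1$.
Their ratio in $\Loc(R^{(r)})$ then comes from a class $\eta$. By Proposition
\ref{pr:X} and the universal coefficient theorem,
\[
\eta=\beta\,\hat\kappa_r+\sum_q\beta_q\,\hat\psi_{q,r},
\qquad\beta,\beta_q\in R_{2r}.
\]
In degree $2r$ the two restrictions to $\M$ differ by
$2\beta\kappa_r+\sum\beta_q\psi_q^r$.

Add $\beta$ to $\chi(b_r)$ and $\beta_q$ to $\chi(y_{q,r})$. This changes
nothing over $R^{(r-1)}$, and by \eqref{eq:T} the restrictions now agree in
degree $2r$. So the new ratio comes from a class $\eta'$ of the same form,
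with $\eta'|_\M=0$. By stable independence, and since $R$ is torsion-free,
the coefficients of $\eta'$ vanish. Thus $\Theta=\chi_*\mathbf T$ in
$\Loc(R^{(r)})$. Each variable is modified only once, so the induction
defines $\chi$.
\end{proof}

\begin{fullversion}
Let $P\neq\emptyset$ and $Q$ be disjoint finite sets with
$2g-2+|P|+|Q|>0$. For every $a\colon Q\to\N$, the equality
\[
\sum_mt^m\,W_{m,a}=K(x(t))\prod_{q\in Q}\phi_{a(q)}(\psi_q)
\]
holds in $H^*(\M_{g,P\cup Q};\Z)[[t]]$, where $K$, $x$ and $\phi$ are given by
\eqref{eq:K}, \eqref{eq:x} and \eqref{eq:phi}.
\end{fullversion}
\begin{proof}
Apply Proposition \ref{pr:all} to $\mathbf W$. We obtain a homomorphism
$\chi\colon\Z[b,y]\to\Z[t,s]$, independent of $g$ and $P$, such that
\[
\sum_aW_a(t)\prod_qs_{q,a(q)}
=K(2\chi(b))\prod_q\Big(\sum_n\chi(y_{q,n})\psi_q^n\Big)
\]
in integral cohomology. Compare this with Proposition \ref{pr:rational} for
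large $g$. Stable independence gives
\[
2\chi(b_j)=x_j(t),\qquad
\sum_n\chi(y_{q,n})\psi^n=\sum_ns_{q,n}\phi_n(\psi).
\]
Substitute these values, for arbitrary $g$, and take the coefficient of
$\prod_qs_{q,a(q)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:main}]
By Theorem \ref{th:main}, an integral combination of the $W_m$ equals
$\sum n_kK_k$ for certain integers $n_k$. The same combination of the $f_m$
is $\sum(n_k/k!)\kappa_{[k]}$. The $\kappa_{[k]}$ form a basis of
$\Z[\kappa]$, so this polynomial has integer coefficients exactly when $k!$
divides $n_k$ for all $k$. In that case Lemma \ref{le:K} gives
$\sum n_kK_k=\sum(n_k/k!)\kappa_{[k]}$ over $\Z$. This proves (1).

For (2), write $x_j=\sum_{|\nu|=j}\alpha_\nu t^\nu$. The coefficient of
$\kappa_{[k]}$ in $f_m$ is that of $t^m$ in $x^k/k!$. It is a sum of products
$\prod_\nu\alpha_\nu^{n_\nu}/n_\nu!$ with $\sum n_\nu\nu=m$. If $\nu_i>0$,
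then $n_\nu\leq m_i\leq2i+2\leq2|\nu|+2$. So every prime $p\leq n_\nu$
divides $2^{|\nu|}(2|\nu|+1)!!$, which divides $\alpha_\nu$ by \eqref{eq:x2}.
Hence $\alpha_\nu^{n_\nu}/n_\nu!$ is an integer.

For (3), let $p=2i+3$. The coefficient of $\kappa_i^p$ in $f_m$ is
$(2^{i+1}(p-2)!!)^p/p!$, which is not an integer. We conclude by stable
independence.
\end{proof}

\begin{example}\label{ex:torsion}
On $\M_{2,1}$ the class $W_{5,5}$ vanishes rationally, by \cite{Io}. Take two
vertices joined by five edges, with the same cyclic order at both ends. This
graph has genus $2$, one hole, and an automorphism of order $5$. Its dual
cell is a product of two pentagons, and the automorphism rotates each of them
nontrivially. The restriction of $W_{5,5}$ to $H^4(\Z/5)$ is the Euler class
of this representation, which is nonzero. So
$W_{5,5}=72\kappa_1^2-348\kappa_2$ is here an equality of nonzero torsion
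classes.
\end{example}

\begin{remark}
The map \eqref{eq:restriction} does not use the labels of the holes, and
neither does the computation of the restrictions of $\mathbf W$ and
$\mathbf T$. Hence Theorem \ref{th:main} also holds for the mapping class
group that permutes $P$, which is the one used in \cite{I1,I2}.
\end{remark}

\section{Strata of quadratic differentials}\label{sec:strata}
In this section $Q=\emptyset$.

\begin{proof}[Proof of Theorem \ref{th:strata}]
At first let the $\tau_j$ be variables of degree $2j$. There is an exact
sequence of bundles on $\Cc^{(k)}$
\[
0\to\omega^2(-D)|_{\widetilde D-D}\to\omega^2|_{\widetilde D}
\to\omega^2|_D\to0 .
\]
Repeat the proof of Proposition \ref{pr:T} with the left term in place of
$V_k$ and the right term in place of $F_k$. The local index of the section
$\varphi|_D$ at a decoration is the product over $v$ of the coefficient of
$\tau^{k(v)}$ in $(1+\sum\tau_j)^{d(v)}$. We use this as the weight, and it
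satisfies \eqref{eq:vander}. Thus $\sum\tau^kS_k$ is the restriction of a
local class. By Proposition \ref{pr:all}, there are $x'_j\in\Z[\tau]$,
homogeneous of degree $2j$, such that
\begin{equation}\label{eq:S}
\sum_k\tau^kS_k=K(x')
\end{equation}
in $H^*(\M_{g,P};\Z)[[\tau]]$, for all $g$ and $P$.

To compute $x'$, take $P=\{p\}$. Pulling back to $\Cc^\ell$ and integrating
one point at a time expresses $S_k$ and $K_k$ as rational polynomials in
$\kappa_0=2g-1$, $\kappa_1,\kappa_2,\dots$ and $\psi_p$. These expressions
are valid for any family of smooth compact curves with a section. By stable
independence, \eqref{eq:S} is an identity between these polynomials. So it
also holds, in rational $\C^*$-equivariant cohomology, for $\mathbb P^1$ with
$p=\infty$.

We localize on $\prod\Sym^{k_j}\mathbb P^1$. The fiber of $\omega$ at
$\infty$ has weight zero, so only the fixed point $D_j=k_j\cdot0$
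contributes. Let $h$ be the weight of the cotangent line at $0$, and let
$\ell=\ell(k)$. At this fixed point:
\begin{itemize}
\item the tangent space has Euler class $k!(-h)^\ell$;
\item the weights of $E$ are $h,0,-h,\dots,(2-\ell)h$;
\item the weights of $\omega^2|_{\widetilde D}$ are
$2h,3h,\dots,(|k|+\ell+1)h$.
\end{itemize}
So $K_k=0$ for $\ell\geq2$, and \eqref{eq:S} becomes
\[
\sum_k(-1)^{\ell(k)}\frac{(|k|+\ell(k)+1)!}{k!}\,\tau^kh^{|k|}
=1-\sum_{j\geq1}x'_jh^j .
\]
By Lagrange inversion this means
\[
x'_j=-\tfrac12(j+2)!\,[z^{j+2}]\lambda^2,
\qquad\text{where } z=\lambda+\sum_i\tau_i\lambda^{i+1}.
\]
Since $\gamma_{j+1}=(j+2)!\,C_{j+1}$, comparison with \eqref{eq:x2} shows
that the substitution $\tau=\tau(t)$ of the statement turns $x'$ into $x(t)$.
The first assertion now follows from \eqref{eq:S} and Theorem \ref{th:main}.

The coefficient of $\tau_r$ in \eqref{eq:S} shows that the class of one zero
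of order $r+1$ is $(r+2)!\,\kappa_r$ over $\Z$. This gives the second
assertion.

Finally $\tau_1=2t_1$ and $\tau_2=5t_2-\frac{15}2t_1^2$, so that
\[
W_{5,5}=4\,S_{(2,0,\dots)}-\tfrac{15}2\,S_{(0,1,0,\dots)} .
\]
The two classes on the right are $18\kappa_1^2-42\kappa_2$ and $24\kappa_2$.
They are the only $S_k$ of degree four, and they are linearly independent for
large $g$. This gives the last assertion.
\end{proof}

\end{document}
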